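\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\La{\Lambda}
\def\lr{\leftrightarrow}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\title{The noise threshold of the partially observed Ising model jumps at the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each spin of the plus phase of the Ising model on $\Z^2$ is independently replaced by $-1$ with probability $\eps$. Cassandro, Galves and L\"ocherbach showed that the result is a variable neighborhood random field, and that its neighborhoods are almost surely finite if $\beta$ is sufficiently large and $\eps<\frac13-e^{-2\beta}$. We prove that they are finite for every $\beta\geq\beta_c$ and every $\eps\le\sqrt2-1$, and that infinite neighborhoods exist for every $\beta<\beta_c$ and every $\eps\geq\frac38$. Hence, for a whole interval of noise levels, the neighborhoods are finite if and only if $\beta\geq\beta_c$, and the critical noise level is discontinuous at $\beta_c$. We also show that this level is bounded away from zero uniformly in $\beta$, and we find the first two terms of its low temperature expansion.
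\end{abstract}

\section{Introduction}

In a variable neighborhood random field, the region that has to be inspected in order to predict a spin depends on the configuration. The spins in this region form the context of the site. These fields are spatial versions of the variable length chains of Rissanen (1983), and their statistical analysis was begun by L\"ocherbach and Orlandi (2011). A description by contexts is useful mainly when the contexts are finite.

Cassandro, Galves and L\"ocherbach (2012), cited below as CGL, found a natural example. Start from a binary nearest neighbor Markov field on $\Z^2$ and overwrite each spin by $-1$ with probability $\eps$. For the plus phase of the Ising model, their Theorem 3 states that all contexts are finite if the inverse temperature $\beta$ is sufficiently large and $\eps<\frac13-e^{-2\beta}$. The same theorem settles the minus phase, where infinite contexts always exist. Their Theorem 2 gives finite contexts when $\beta$ and $\eps$ are both small. Neither finiteness result applies near the critical point $\beta_c$. The example is discussed further by Le Ny (2013) and van Enter et al.\ (2020), but we know of no work that enlarges these ranges.

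The question is whether the observed minus spins percolate. Without noise this is classical, see Coniglio et al.\ (1976), Russo (1979) and Higuchi (1993). With noise, the closest tools are the general inequalities between site and bond thresholds of Grimmett and Stacey (1998) and Chayes and Schonmann (2000). The former, combined with the coupling of Edwards and Sokal (1988), shows that the observed plus spins percolate when $\beta>\beta_c$ and $\eps<e^{-6\beta}$, a bound smaller than $0.072$. The related model in which bonds are removed from the spin clusters has been studied numerically by Fortunato (2002) and Chen et al.\ (2025).

CGL ask how the finiteness of the contexts is related to the phase transition of the hidden field. Our aim is to show that, for a range of noise levels, the two transitions occur at exactly the same temperature.

Theorem \ref{theo:low} treats all $\beta\geq\beta_c$. The contexts are finite as soon as $\eps\le\sqrt2-1=0.414\ldots$, which enlarges the range of CGL in both parameters. In place of a Peierls estimate we use a comparison between the noise and the closed edges of a random-cluster model, which holds for each fixed hidden configuration.

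Theorem \ref{theo:high} treats all $\beta<\beta_c$. Here infinite contexts exist as soon as $\eps\geq\frac38=0.375$, so the temperature range of Theorem \ref{theo:low} cannot be enlarged. The proof compares the observed field with a self-dual model by counting pivotal points, in the manner of Aizenman and Grimmett (1991). The difficulty is to obtain a constant below $\sqrt2-1$.

Theorem \ref{theo:exp} returns to the low temperature regime of CGL and determines the optimal noise level up to an error $O(e^{-12\beta})$.

Section \ref{sec:def} contains the definitions and the statements. Sections \ref{sec:low}, \ref{sec:high} and \ref{sec:exp} contain the proofs of the three theorems.

\section{Definitions, notation and main results}\label{sec:def}

Two sites of $\Z^2$ are neighbors if their $L^1$-distance is $1$. A path is a sequence of distinct sites in which consecutive sites are neighbors. We write $\|\cdot\|$ for the supremum norm and $\La_n=\{i\in\Z^2:\|i\|\le n\}$. The boundary $\partial F$ of $F\subset\Z^2$ is the set of sites of $F$ that have a neighbor outside $F$.

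Let $\mu^+_{\beta,N}$ be the ferromagnetic Ising measure on $\La_N$, with weight $e^{\beta\sigma_i\sigma_j}$ for each pair of neighbors and with all spins outside $\La_N$ equal to $+1$. Its limit $\mu_\beta^+$ as $N\to\infty$ is the plus phase. It is mixing, is invariant under the lattice symmetries, and satisfies the FKG inequality. The critical point is given by
$$e^{-2\beta_c}=\sqrt2-1 .$$
For $\beta\le\beta_c$ the measure $\mu_\beta^+$ is also invariant under the global spin flip. See Georgii (1988) and Grimmett (2006) for these facts.

\begin{defin}
Let $\sigma$ have law $\mu^+_\beta$. Independently, let $(\eta_i)_{i\in\Z^2}$ be i.i.d., equal to $-1$ with probability $\eps$ and to $+1$ otherwise. The observed field is $X_i=\sigma_i\wedge\eta_i$. We write $\P^+_{\beta,\eps}$, or simply $\P$, for the underlying probability.
\end{defin}

By Theorem 1 of CGL, $X$ is a variable neighborhood random field with the following context supports.

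\begin{defin}
Call $F\subset\Z^2$ admissible for $i$ if $F$ is connected, $i\in F\setminus\partial F$ and $X\equiv+1$ on $\partial F$. If there is a finite admissible set, then $C_i(X)$ is the intersection of all admissible sets, with $i$ removed. Otherwise $C_i(X)=\Z^2\setminus\{i\}$. The radius of the context of the origin is $R=\sup\{\|j\|:j\in C_0(X)\}$.
\end{defin}

Write $U\lr V$ if some path on which $X\equiv-1$ joins $U$ to $V$. Let $K_i$ consist of $i$ and of the sites joined in this way to a neighbor of $i$. The set formed by $K_i$ and its neighbors is admissible, and by induction along paths it is contained in every admissible set. Consequently
\begin{equation}\label{eq:R}
\{0\lr\partial\La_n\}\subset\{R>n\}\subset\{\La_1\lr\partial\La_n\},\qquad n\geq1,
\end{equation}
and
$${\cal I}:=\bigcup_{i\in\Z^2}\{|C_i(X)|=\infty\}=\{X\mbox{ has an infinite minus cluster}\}.$$
By ergodicity $\P^+_{\beta,\eps}({\cal I})\in\{0,1\}$, and this probability is nondecreasing in $\eps$.

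\begin{defin}
The critical noise level is $\eps_c(\beta)=\inf\{\eps:\P^+_{\beta,\eps}({\cal I})=1\}$.
\end{defin}

Below, $c$ and $C$ denote positive finite constants that may depend on $\beta$ and $\eps$, but not on $n$.

\begin{theo}\label{theo:low}
For every $\beta\geq\beta_c$ and every $\eps\le\sqrt2-1$,
$$\P^+_{\beta,\eps}\Big(\bigcap_{i\in\Z^2}\{|C_i(X)|<\infty\}\Big)=1 .$$
Moreover, the following bounds hold for all $n\geq1$.
\begin{enumerate}
\item If $\beta>\beta_c$ and $\eps<\sqrt2-1$, then $\P^+_{\beta,\eps}(R>n)\le Ce^{-cn}$.
\item If $\beta=\beta_c$ and $\eps\le\sqrt2-1$, then $c/n\le\P^+_{\beta,\eps}(R>n)\le Cn^{-c}$.
\end{enumerate}
\end{theo}

Thus at $\beta_c$ the contexts are finite but their mean radius is infinite. Above the critical temperature, less noise is tolerated.

\begin{theo}\label{theo:high}
There is an absolute constant $\eps_0>0$ such that for every $0\le\beta<\beta_c$,
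$$\eps_0\le\eps_c(\beta)<\tfrac38 .$$
Moreover, $\P^+_{\beta,\eps}(R>n)\le Ce^{-cn}$ for every such $\beta$ and every $\eps<\eps_c(\beta)$.
\end{theo}

Since $\frac38<\sqrt2-1$, the two theorems give the following.

\begin{cor}
Let $\frac38\le\eps\le\sqrt2-1$. Then all contexts are $\P^+_{\beta,\eps}$-almost surely finite if and only if $\beta\geq\beta_c$. The function $\eps_c$ is discontinuous at $\beta_c$, and $\inf_{\beta\geq0}\eps_c(\beta)>0$.
\end{cor}

Finally, let $p^*\approx0.593$ be the threshold of Bernoulli site percolation on $\Z^2$.

\begin{theo}\label{theo:exp}
There is an absolute constant $C$ such that for all sufficiently large $\beta$,
$$p^*-(1-p^*)e^{-8\beta}-Ce^{-12\beta}\le\eps_c(\beta)\le p^*-(1-p^*)e^{-8\beta}.$$
\end{theo}

\begin{rem}
We do not determine $\eps_c(\beta)$ exactly. Already $\eps_c(0)=2p^*-1$, and no formula for $p^*$ is known. For $\beta>\beta_c$ we also leave open whether the tail of $R$ is exponential all the way up to $\eps_c(\beta)$.
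\end{rem}

\section{Proof of Theorem \ref{theo:low}}\label{sec:low}

Let $A_{m,n}=\{i\in\Z^2:m<\|i\|<n\}$. A circuit in $A_{m,n}$ always means one that surrounds the origin. The main step is the next lemma, in which $M$ will be the set of hidden minus spins. Note that the same parameter $q$ appears for the sites and for the edges.

\begin{lem}\label{lem:sitebond}
Fix $M\subset\Z^2$, $q\in(0,1)$ and $1\le m<n$. Let $W$ contain each site independently with probability $q$. Let $\omega^M$ be the bond configuration in which the edges with an end in $M$ are closed and the other edges are closed independently with probability $q$. Then
\begin{multline*}
\P(M\cup W\mbox{ contains a path from }\La_m\mbox{ to }\partial\La_n)\\
\le\P(\omega^M\mbox{ has no open circuit in }A_{m,n}).
\end{multline*}
\end{lem}

The proof encodes site percolation by oriented edges of the dual lattice $\Z^2+(\frac12,\frac12)$. It then uses two classical devices, the replacement of one site at a time and the equivalence of oriented and unoriented edges, for which see McDiarmid (1981) and Kuulasmaa (1982).

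\begin{proof}
The unit square centered at a site $i$ has four dual vertices as corners. Call its north-west and south-east corners the \emph{entries} of $i$, and its other two corners the \emph{exits}. The four \emph{arrows} of $i$ are the sides of the square, oriented from entry to exit. They have three properties.
\begin{itemize}
\item[(a)] There is an arrow of $i$ from each entry of $i$ to each exit of $i$.
\item[(b)] The arrows of $i$ point in four different directions. Hence every oriented dual edge is an arrow of exactly one site.
\item[(c)] If $i$ and $j$ are neighbors, then some exit of $i$ is an entry of $j$. It is the north-east corner of $i$ if $j$ lies to the north or east, and the south-west corner otherwise.
\end{itemize}
Let $U$ be the set of dual vertices of norm at most $m+\frac12$, and $V$ the set of those of norm at least $n-\frac12$. Given a set of present arrows, let $D$ be the event that they contain an oriented path from $U$ to $V$. This event depends on finitely many arrows.

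First declare present all arrows of the sites of $M\cup W$. By (a) and (c), a path in $M\cup W$ from $\La_m$ to $\partial\La_n$ implies $D$.

The four arrows of a site $i\notin M$ are at this point present together with probability $q$, and absent together otherwise. Replace them by four independent arrows, each present with probability $q$. We claim that $\P(D)$ does not decrease. Condition on all other arrows. The only case to consider is that $D$ fails without the arrows of $i$ and holds with all four. Its conditional probability before the replacement is then $q$. Take an oriented path realizing $D$. Let $u$ be the tail of the first arrow of $i$ on this path, and $v$ the head of the last one. By (a), $u\to v$ is an arrow of $i$, and its presence alone implies $D$. So the conditional probability after the replacement is at least $q$, as claimed.

Make this replacement successively at all relevant sites outside $M$. Then add both orientations of every dual edge that crosses an edge with an end in $M$. These include all arrows of the sites of $M$. By (b), the two orientations of each remaining dual edge are now present independently with probability $q$.

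When we explore the set of vertices reachable from $U$, each dual edge is tested at most once, in the direction of a vertex not yet reached. This set therefore has the same law as when each remaining dual edge is unoriented and present with probability $q$. That is the law of the dual edges crossing closed edges of $\omega^M$. A path of such edges from $U$ to $V$ excludes an open circuit in $A_{m,n}$.
\end{proof}

We next average over $M$. Let $E_N$ be the set of edges with at least one end in $\La_N$, and $B_p$ the Bernoulli measure on $\{0,1\}^{E_N}$ with density $p$ of open edges. Let $k(\omega)$ be the number of open clusters contained in $\La_N$. The wired random-cluster measure is $\phi_{N,p}(\omega)\propto B_p(\omega)2^{k(\omega)}$. The following is a routine extension of the Edwards--Sokal coupling.

\begin{lem}\label{lem:ES}
Let $e^{-2\beta}\le q<1$ and let $\sigma$ have law $\mu^+_{\beta,N}$. Given $\sigma$, open independently with probability $1-q$ each edge of $E_N$ whose ends have equal spins, and close the other edges. The resulting configuration $\omega$ stochastically dominates $\phi_{N,1-q}$. Given $\omega$, each open cluster has spin $+1$ with probability at least $\frac12$.
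\end{lem}

\begin{proof}
Put $s=e^{-2\beta}/q$. Construct $\omega'$ in the same way with $s$ in place of $q$, independently of $\omega$ given $\sigma$. Since $qs=e^{-2\beta}$, the law of $(\sigma,\omega,\omega')$ is proportional to
$$B_{1-q}(\omega)\,B_{1-s}(\omega')\,1_{\{\sigma\text{ is constant on the clusters of }\omega\cup\omega'\}} .$$
Given $(\omega,\omega')$, the clusters of $\omega\cup\omega'$ contained in $\La_N$ thus have independent uniform signs, and the others are plus. This proves the second assertion.

The law of $\omega$ is proportional to $\phi_{N,1-q}(\omega)G(\omega)$, where
$$G(\omega)=\sum_{\omega'}B_{1-s}(\omega')\,2^{k(\omega\cup\omega')-k(\omega)} .$$
Opening an edge lowers $k$ by $0$ or $1$, and if it lowers $k(\omega\cup\omega')$ then it lowers $k(\omega)$. So $G$ is nondecreasing, and the FKG inequality for $\phi_{N,1-q}$ gives the domination.
\end{proof}

We use two known facts, in which $p_{sd}=2-\sqrt2$.
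\begin{itemize}
\item[(F1)] At $p=p_{sd}$, the crossing probabilities of rectangles of bounded aspect ratio are bounded away from $0$ and $1$, uniformly in the size and the boundary condition (Duminil-Copin, Hongler and Nolin (2011), Theorem 1). With the FKG inequality this gives $c_0>0$ with the following property. For $m\geq8$ and $N>4m$, given any configuration of the edges not contained in $A_{m,4m}$, with probability at least $c_0$ there is an open circuit in $A_{m,2m}$ that is not joined to $\partial\La_{4m}$ by an open path.
\item[(F2)] For $p>p_{sd}$, under the infinite volume measure $\phi_p$, the probability that two dual vertices are joined by a dual path crossing only closed edges decays exponentially in their distance (Beffara and Duminil-Copin (2012), together with planar duality).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theo:low}]
Let $\max(\eps,e^{-2\beta})\le q<1$. Write $\P_N$ for the model with hidden field $\mu^+_{\beta,N}$, together with the configuration $\omega$ of Lemma \ref{lem:ES}. Condition on $\sigma$, raise the noise level from $\eps$ to $q$, and apply Lemma \ref{lem:sitebond} with $M=\{i:\sigma_i=-1\}$. For $m<n<N$ this gives
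\begin{equation}\label{eq:key}
\P_N(\La_m\lr\partial\La_n)\le\P_N(\omega\mbox{ has no open circuit in $A_{m,n}$ on which }\sigma\equiv+1).
\end{equation}

Take first $q=\sqrt2-1$, so that $1-q=p_{sd}$. By Lemma \ref{lem:ES} and (F1), the right side of (\ref{eq:key}) with $n=2m$ is at most $1-c_0/2$. Letting $N\to\infty$ and then $m\to\infty$, we get $\P({\cal I})\le1-c_0/2$. Hence $\P({\cal I})=0$.

For item 1, take $q=\max(\eps,e^{-2\beta})$, so that $p=1-q>p_{sd}$. Consider the increasing event that $A_{m,2m}$ contains an open circuit and that an open path joins $\La_m$ to $\La_N^c$. On this event the circuit is plus. If the event fails, then a dual path as in (F2) crosses the annulus or surrounds $\La_m$. Since $\omega$ dominates $\phi_{N,p}$, which dominates $\phi_p$, the event fails with probability at most $Ce^{-cm}$, uniformly in $N$. Item 1 follows from (\ref{eq:key}) and (\ref{eq:R}).

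For item 2, take $q=\sqrt2-1=e^{-2\beta_c}$. Then $\omega'$ is empty, so $\omega$ has law $\phi_{N,p_{sd}}$ and its clusters inside $\La_N$ have independent uniform signs. Apply (F1) with $m=4^2,\dots,4^{k+1}$. The circuits obtained for different $m$ belong to different clusters. By (\ref{eq:key}),
$$\P(\La_1\lr\partial\La_{4^{k+2}})\le(1-c_0/2)^k ,$$
which gives the upper bound. By (F1) again, with probability at least $c$ the box $\La_n$ is crossed from left to right by a path on which $\sigma$ is constant. By flip symmetry there is such a minus path with probability at least $c/2$. Summing over its starting point gives $c/2\le(2n+1)\P(0\lr\partial\La_{2n})$, and (\ref{eq:R}) gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{theo:high}}\label{sec:high}

Throughout this section $\beta<\beta_c$. For $n\geq2$, let $T_n$ be the graph obtained from $\La_n$ by adding a vertex in each unit face and joining it to the four corners of the face. We call the new vertices \emph{centers}, and keep the word \emph{site} for the old ones. The sites are colored by $X$. Each center is independently minus with probability $r$, and plus otherwise.

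A \emph{crossing} is a minus path in $T_n$ from the left column to the right column. Let $H$ be the event that a crossing exists, and let $\theta_n(\eps,r)$ be its probability, which is a polynomial in $(\eps,r)$. The case $r=0$ is the observed field itself.

All bounded faces of $T_n$ are triangles, so $H$ fails exactly when a plus path joins the top and bottom rows. By flip and rotation symmetry,
\begin{equation}\label{eq:half}
\theta_n(0,\tfrac12)=\tfrac12 .
\end{equation}
The next lemma allows us to exchange minus centers for noise.

\begin{lem}\label{lem:diff}
For $0\le\eps<1$ and $0\le r\le1$,
\begin{equation}\label{eq:lower}
\partial_\eps\theta_n\geq\Big[\frac{4(1-r)}{(1-\eps)(3+\eps)}+\frac r{1+\eps}\Big]\,\partial_r\theta_n .
\end{equation}
Moreover, there is an absolute constant $C_1\geq1$ such that for $\eps\le\frac12$ and $\frac14\le r\le\frac12$,
\begin{equation}\label{eq:upper}
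\partial_\eps\theta_n\le C_1\,\partial_r\theta_n .
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume $\eps,r\in(0,1)$. A vertex is \emph{pivotal} if $H$ holds when it is made minus and fails when it is made plus. Call it \emph{blocking} if it is pivotal and plus. Russo's formula, applied given $\sigma$, reads
$$(1-\eps)\,\partial_\eps\theta_n=\E\,\#\{\mbox{blocking sites}\},\qquad(1-r)\,\partial_r\theta_n=\E\,\#\{\mbox{blocking centers}\}.$$

When $H$ fails, let ${\cal L}$ and ${\cal R}$ be the disjoint sets of minus vertices joined by minus paths to the left and to the right column. A plus center is blocking if and only if it has a corner in ${\cal L}$ and a corner in ${\cal R}$. These two corners are then opposite. The other two are adjacent to both of them, so they are plus, and they are blocking sites.

We use two observations. The first is a consequence of planarity.
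\begin{itemize}
\item[(P)] The four lattice neighbors of a site $b$, in cyclic order, cannot be joined alternately to the left and right columns by paths avoiding $b$, with the paths to the left disjoint from the paths to the right.
\end{itemize}
To see this, add an outer vertex adjacent to the whole left column and another adjacent to the whole right column. The paths to the left give a cycle through $b$. It separates the other two neighbors, which the paths to the right connect.

The second observation uses that the interaction is ferromagnetic.
\begin{itemize}
\item[(E)] If a minus site $y$ has two plus lattice neighbors, then turning $y$ to plus multiplies the probability of the coloring of $T_n$ by at least $\rho=(1-\eps)/(1+\eps)$.
\end{itemize}
Indeed, $\sigma=+1$ at those two neighbors. Given $\sigma$ and $\eta$ off $y$, we therefore have $\sigma_y=+1$ with probability at least $\frac12$, and $X_y=+1$ with probability at least $(1-\eps)/2$.

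The \emph{type} of a blocking site is the number of blocking centers adjacent to it. Three such centers would make its lattice neighbors alternate between ${\cal L}$ and ${\cal R}$, so by (P) the type is at most $2$. Let $n_k$ be the expected number of blocking sites of type $k$. Then
\begin{equation}\label{eq:count}
(1-\eps)\,\partial_\eps\theta_n=n_0+n_1+n_2,\qquad n_1+2n_2=2(1-r)\,\partial_r\theta_n .
\end{equation}

\medskip\noindent{\it Step 1: $n_1\geq\rho\,n_2$.}
Let $b$ have type $2$ in a coloring $\xi$, with blocking centers $f$ and $g$. These share at most one minus corner. So for one of the two sets, say ${\cal L}$, the corner $y\in{\cal L}$ of $f$ differs from the corner $z\in{\cal L}$ of $g$. Consider the last visit to $\{y,z\}$ of a minus path from $y$ to the left column. It shows that one of the two sites, say $z$, is joined to that column by a minus path avoiding the other. All such choices are made by a fixed rule.

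Let $\xi'$ be obtained by turning $y$ to plus. In $\xi'$ the center $g$ is blocking and $f$ is not, and by monotonicity no new vertex is blocking. So $b$ has type $1$. The two plus corners of $f$ are neighbors of $y$, so (E) gives $\P(\xi')\geq\rho\,\P(\xi)$.

It remains to show that $(\xi,b)\mapsto(\xi',b)$ is injective. Suppose that $(\xi',b)$ has two preimages, obtained by turning back to minus two different neighbors $y$ and $y'$ of $b$. Let ${\cal L}$ and ${\cal R}$ now refer to $\xi'$, and let $z\in{\cal L}$ and $z'\in{\cal R}$ be the minus corners of the blocking center adjacent to $b$. After exchanging $y$ and $y'$ if necessary, the neighbors of $b$ are $z,z',y',y$ in cyclic order. In the first preimage $y'$ is plus, so the blocking center with minus corner $y$ has $z$ as its other minus corner. Hence $y$ is joined to the right column by a path in ${\cal R}\cup\{y\}$. In the same way, $y'$ is joined to the left column by a path in ${\cal L}\cup\{y'\}$. This contradicts (P).

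\medskip\noindent{\it Step 2: $n_0\geq\rho\,r\,\partial_r\theta_n$.}
Consider the triples $(\xi,f,y)$ in which $f$ is a blocking center of $\xi$ and $y$ is one of its two minus corners. The sum of $\P(\xi)$ over these triples is $2(1-r)\partial_r\theta_n$. Let $\xi'$ be obtained by turning $f$ to minus and $y$ to plus. By (E),
$$\P(\xi')\geq\frac{\rho\,r}{1-r}\,\P(\xi).$$

In $\xi'$ the center $f$ has only one minus neighbor. So a minus path between two sites avoids $f$, and is also minus in $\xi$. In particular $H$ fails in $\xi'$, and $y$ is blocking. Moreover $y$ has type $0$. Otherwise two of its neighbors would be joined to the two columns in $\xi'$, hence in $\xi$, and since $y$ is minus in $\xi$ there would be a crossing in $\xi$.

A pair $(\xi',y)$ comes from at most two triples. Indeed, turn $y$ back to minus in $\xi'$ and fix a shortest crossing. It has no chords, and it contains $y$ and every possible $f$. So $f$ is the vertex just before or just after $y$. This proves Step 2.

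\medskip\noindent{\it Step 3: proof of (\ref{eq:lower}).}
By Step 1,
$$n_1+n_2\geq\frac{1+\rho}{2+\rho}\,(n_1+2n_2)=\frac{2}{3+\eps}\,(n_1+2n_2).$$
Adding Step 2 and using (\ref{eq:count}) gives (\ref{eq:lower}).

\medskip\noindent{\it Step 4: proof of (\ref{eq:upper}).}
Let $b$ be a blocking site. Turn it to minus and choose a shortest crossing $\pi$. This path contains $b$, has no chords, and meets the two side columns only at its ends. Turn to plus all vertices outside $\pi$ within distance $10$ of $b$. Let $v_1,\dots,v_5$ be consecutive vertices of $\pi$, one of which is $b$. Their only minus neighbors are their neighbors along $\pi$. Every crossing contains $b$, and therefore contains all five. There are three cases.

(i) Some $v_k$ is a center. It is then a pivotal center.

(ii) All five are sites, and $\pi$ turns at $v_k$ for some $k\in\{2,3,4\}$. Turn $v_k$ to plus. The center with corners $v_{k-1},v_k,v_{k+1}$ becomes pivotal.

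(iii) All five are sites on a line. Choose a lattice neighbor $w\in\La_n$ of $v_3$ that is neither on this line nor in a side column. The three sites $w$ and $w\pm(v_3-v_2)$ are not on $\pi$, since $\pi$ has no chords. No center adjacent to $w$ is on $\pi$ either, since $\pi$ passes through a center diagonally and both diagonals of such a face contain one of those three sites. Turn $v_3$ to plus and $w$ to minus. Then $w$ has at most one minus neighbor, so $H$ fails. Now turn to minus, one after the other, the two centers adjacent to both $v_3$ and $w$. This restores $H$, so one of them is pivotal when it is turned.

In each case we have produced a pivotal center within distance $10$ of $b$, by changing only colors within that distance. Each outcome has a bounded number of preimages. In the given range of parameters, each color of each vertex has conditional probability, given the other colors, at least an absolute constant. So the expected number of blocking sites is at most an absolute constant times the expected number of pivotal centers, which is $\partial_r\theta_n$.
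\end{proof}

To pass from crossing probabilities to infinite clusters, we show that the transition in $\eps$ is sharp. Sharpness in an external field is due to Higuchi (1993). A derivative in $\eps$ produces pivotal probabilities instead of covariances, and we compare the two through the Glauber dynamics. Write $\nabla_iF$ for the value of $F(\sigma)$ with $\sigma_i$ set to $+1$, minus its value with $\sigma_i$ set to $-1$.

\begin{lem}\label{lem:cov}
There is $K=K(\beta)<\infty$ such that every function $F$ of finitely many spins satisfies
$$\sum_j|\Cov(F,\sigma_j)|\le K\sum_i\E\big(1_{\{\sigma_i=+1\}}|\nabla_iF|\big).$$
\end{lem}

\begin{proof}
Let $\E_i$ denote expectation given the spins off $i$, and put $p_i=\E_i1_{\{\sigma_i=+1\}}$. The heat-bath dynamics has generator $L=\sum_i(\E_i-I)$ and is reversible for $\mu_\beta^+$. Put $G_{j,t}=e^{tL}\sigma_j$. For every $\beta<\beta_c$ one has
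$$\|G_{j,t}\|_\infty\le Ce^{-ct}.$$
This is the Ising case of Theorem 3.1 of Martinelli and Olivieri (1994); see also van den Berg (2008). Differentiating $\E(FG_{j,t})$ in $t$ and using reversibility gives the standard formula
$$\Cov(F,\sigma_j)=\int_0^\infty\E\big((-LF)\,G_{j,t}\big)\,dt=\sum_i\int_0^\infty\E\big(p_i(1-p_i)\,\nabla_iF\,\nabla_iG_{j,t}\big)\,dt .$$

Let $k=\|i-j\|_1$. Run the dynamics with the same updates from two configurations that differ only at $i$. They can differ at $j$ at time $t$ only if, along some path of $k$ steps from $i$, the sites are updated in order before time $t$. Hence
$$\|\nabla_iG_{j,t}\|_\infty\le2\min\big\{Ce^{-ct},(4t)^k/k!\big\}.$$
For $t\le k/30$ the second term is at most $e^{-k}$, so the integral over $t$ is exponentially small in $k$. Thus $K=\sum_j\int_0^\infty\|\nabla_iG_{j,t}\|_\infty\,dt$ is finite and independent of $i$. Finally, $\E(p_i|\nabla_iF|)=\E(1_{\{\sigma_i=+1\}}|\nabla_iF|)$.
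\end{proof}

Put $g_0=1$ and $g_n(\eps)=\P^+_{\beta,\eps}(0\lr\partial\La_n)$ for $n\geq1$.

\begin{lem}\label{lem:sharp}
There is $\eps_1\in[0,\frac12]$ such that $g_n(\eps)$ decays exponentially in $n$ for $\eps<\eps_1$, and $\lim_ng_n(\eps)>0$ for $\eps_1<\eps\le\frac12$.
\end{lem}

\begin{proof}
We follow Duminil-Copin, Raoufi and Tassion (2019). A measure on $\{0,1\}^E$, with $E$ finite, is monotonic if the conditional probability that $\zeta_e=1$, given any set of coordinates, is nondecreasing in their values. Their Theorem 1.1 states that for such a measure, an increasing $f$ with values in $[0,1]$, and a decision tree computing $f$,
$$\Var f\le\sum_{e\in E}\delta_e\Cov(f,\zeta_e),$$
where $\delta_e$ is the probability that the tree reveals $e$.

Take as coordinates $1_{\{\sigma_i=-1\}}$ and $1_{\{\eta_i=-1\}}$ for $i\in\La_n$. Their law is monotonic by the FKG property of the Ising model. Let $f$ be the indicator of $\{0\lr\partial\La_n\}$. For $1\le k\le n$, compute $f$ by exploring the minus clusters of $\partial\La_k$ inside $\La_n$, revealing both coordinates at each site examined. A site $i$ is examined only if it lies in $\partial\La_k$ or has a neighbor joined to $\partial\La_k$. This has probability at most $4g_{(d-1)^+}$, where $d=|\,\|i\|-k\,|$. The sum of these bounds over $k$ is at most $16S_n$, where $S_n=\sum_{l=0}^{n-1}g_l$. Averaging over $k$ gives
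$$g_n(1-g_n)\le\frac{16S_n}n\sum_{i\in\La_n}\Big[\Cov(f,1_{\{\sigma_i=-1\}})+\Cov(f,1_{\{\eta_i=-1\}})\Big].$$

By Russo's formula, $g_n'=\sum_i\P(\sigma_i=+1,\ X_i\mbox{ is pivotal for }f)$, and the covariances with the noise add up to $\eps(1-\eps)g_n'$. The function $F=\E(f|\sigma)$ satisfies $|\nabla_iF|=(1-\eps)\P(X_i\mbox{ is pivotal for }f\,|\,\sigma)$. So by Lemma \ref{lem:cov} the covariances with the hidden spins add up to at most $Kg_n'$. Also $1-g_n\geq\P(X_0=+1)\geq\frac14$ on $[0,\frac12]$. Therefore
$$g_n'\geq\kappa\,\frac n{S_n}\,g_n\quad\mbox{on }[0,\tfrac12],\qquad\kappa=\frac1{64(K+1)} .$$

Lemma 3.1 of the same paper concerns a convergent, uniformly bounded sequence of nonnegative increasing differentiable functions on an interval, with $h_n'\geq nh_n/\sum_{l<n}h_l$. It gives a point below which $h_n$ decays exponentially and above which $\lim_nh_n>0$. Apply it to $h_n=g_n/\kappa$.
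\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:high}]
Let
$$s(\eps)=\tfrac76\eps+\tfrac16\eps^2+\tfrac9{10}\eps^3 .$$
Since $s(\frac38)=0.508\ldots$, there is $a\in(0,\frac38)$ with $s(a)=\frac12$. We follow the curve $r=\frac12-s(\eps)$ for $0\le\eps\le a$. Note that
$$\frac4{(1-\eps)(3+\eps)}=\frac1{1-\eps}+\frac1{3+\eps}\geq\frac43+\frac89\eps+\eps^2,\qquad\frac1{1+\eps}\geq1-\eps .$$
Using also $s\geq\frac76\eps$, we see that on this curve the bracket in (\ref{eq:lower}) is at least
\begin{align*}
\Big(\frac12+s\Big)\Big(\frac43+\frac89\eps+\eps^2\Big)+\Big(\frac12-s\Big)(1-\eps)
&\geq\frac76-\frac\eps{18}+\frac{\eps^2}2+\frac76\eps\Big(\frac13+\frac{17}9\eps\Big)\\
&=\frac76+\frac\eps3+\frac{73}{27}\eps^2\ \geq\ s'(\eps).
\end{align*}
Hence $\theta_n$ is nondecreasing along the curve, and (\ref{eq:half}) gives $\theta_n(a,0)\geq\frac12$. Summing over the starting point of the crossing, we get $(2n+1)g_{2n}(a)\geq\frac12$. So $g_n(a)$ does not decay exponentially, and $\eps_1\le a<\frac12$. By Lemma \ref{lem:sharp},
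$$\eps_c(\beta)=\eps_1\le a<\tfrac38 ,$$
and with (\ref{eq:R}) the same lemma gives the exponential bound for $\eps<\eps_c(\beta)$.

For the lower bound put $\eps_0=1/(4C_1)$. By (\ref{eq:upper}), the function $\theta_n(\eps,\frac12-C_1\eps)$ is nonincreasing on $[0,\eps_0]$. Thus
\begin{equation}\label{eq:small}
\theta_n(\eps_0,0)\le\theta_n(\eps_0,\tfrac14)\le\tfrac12 .
\end{equation}
Suppose that $\P^+_{\beta,\eps_0}({\cal I})=1$. The field $X$ is stationary and has finite energy, so its infinite minus cluster is unique (Burton and Keane (1989)). Let $\alpha_k$ be the probability that this cluster misses $\La_k$. By the FKG inequality and symmetry, $\La_k$ is joined inside $\La_n$ to a given side of $\La_n$ with probability at least $1-\alpha_k^{1/4}$. By uniqueness, with probability tending to $1$ as $n\to\infty$, all sites of $\La_k$ that are joined to $\partial\La_n$ are joined to each other inside $\La_n$. So $\liminf_n\theta_n(\eps_0,0)\geq1-2\alpha_k^{1/4}$. Since $\alpha_k\to0$, this contradicts (\ref{eq:small}). Hence $\eps_c(\beta)\geq\eps_0$.
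\end{proof}

\section{Proof of Theorem \ref{theo:exp}}\label{sec:exp}

The upper bound is contained in Theorem 2 of CGL. Given all other hidden spins, $\sigma_i=+1$ with probability at most $(1+e^{-8\beta})^{-1}$. So the observed minus sites dominate a supercritical Bernoulli field when $1-\eps<(1-p^*)(1+e^{-8\beta})$.

For the lower bound we dominate the contours of $\sigma$ by independent ones, as in Fern\'andez, Ferrari and Garcia (2001). The shortest contours produce the term of order $e^{-8\beta}$. We show that all the others together amount to an additional noise of order $e^{-12\beta}$.

A \emph{contour} is a nonempty finite connected set $\gamma$ of dual edges in which every vertex has even degree. Its length $|\gamma|$ is even, and its weight is $w(\gamma)=e^{-2\beta|\gamma|}$. Let $Q(\gamma)$ be the set of sites inside the smallest rectangle with sides parallel to the axes that contains $\gamma$. Then $\partial Q(\gamma)$ is connected and $|\partial Q(\gamma)|\le|\gamma|$. Each contour has an Euler circuit, so up to translation there are at most $4^l$ contours of length $l$.

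Fix $m<n<N$. Under $\mu^+_{\beta,N}$, the dual edges separating opposite spins form a family of vertex-disjoint contours, with probability proportional to the product of their weights. Every site with $\sigma_i=-1$ lies in $Q(\gamma)$ for some $\gamma$ of the family. Given the status of all other contours, $\gamma$ is present with probability at most $w(\gamma)$. The family is therefore dominated by one in which each of the finitely many possible contours is present independently with probability $w(\gamma)$.

For $|\gamma|=4$ the set $Q(\gamma)$ is a single site. So the minus sites of $X$ are dominated by the union of a Bernoulli set $W$ of density
$$u=1-(1-\eps)(1-e^{-8\beta})$$
and of the independent rectangles $Q(\gamma)$ with $|\gamma|\geq6$. The probability that one of these rectangles contains $\La_m$ is at most $b_m=\sum_{l\geq m}l^24^le^{-2\beta l}$, which tends to $0$ as $m\to\infty$ if $\beta$ is large.

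If no rectangle contains $\La_m$, we may replace the rectangles one by one by their boundaries without destroying a connection from $\La_m$ to $\La_{n-1}^c$. Indeed, neither of these two connected sets is contained in a given rectangle $Q$, so each of them meets $\partial Q$ if it meets $Q$. Hence a connecting path that meets $Q$ can be rerouted along $\partial Q$.

For $t\in[0,1]$, let each $\partial Q(\gamma)$ with $|\gamma|\geq6$ be present independently with probability $tw(\gamma)$. Let $J$ be the event that the union of $W$ and of these sets contains a path from $\La_m$ to $\partial\La_n$, and let $\Phi(u,t)$ be its probability. We have shown that
\begin{equation}\label{eq:ring}
\P_N(\La_m\lr\partial\La_n)\le b_m+\Phi(u,1).
\end{equation}

Let $P_i$ be the event that the variable $1_{\{i\in W\}}$ is pivotal for $J$, so that $\partial_u\Phi=\sum_i\P(P_i)$. Enumerate $\partial Q(\gamma)=\{i_1,\dots,i_k\}$. Conditioning on the presence of $\gamma$ has the same effect on $J$ as conditioning on $\partial Q(\gamma)\subset W$. By telescoping,
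\begin{align*}
\P(J\,|\,\gamma\mbox{ present})-\P(J)&=(1-u)\sum_{h=1}^k\P(P_{i_h}\,|\,i_1,\dots,i_{h-1}\in W)\\
&\le u^{-|\gamma|}\sum_{i\in\partial Q(\gamma)}\P(P_i).
\end{align*}
A given site belongs to $\partial Q(\gamma)$ for at most $l4^l$ contours of length $l$. For $u\geq\frac14$ and large $\beta$ we obtain
$$\partial_t\Phi=\sum_\gamma\frac{w(\gamma)}{1-tw(\gamma)}\big[\P(J\,|\,\gamma\mbox{ present})-\P(J)\big]\le\delta\,\partial_u\Phi,$$
where
$$\delta=2\sum_{l\geq6}l\,16^le^{-2\beta l}=O(e^{-12\beta}).$$
Integrating along a segment gives $\Phi(u,1)\le\Phi(u+\delta,0)$, provided $u+\delta\le1$.

Choose $\eps$ so that $u=p^*-2\delta$. Since $p^*\geq\frac13$, we have $u\geq\frac14$ for large $\beta$. Now $\Phi(u+\delta,0)$ is a connection probability for subcritical Bernoulli site percolation. It does not depend on $N$ and tends to $0$ as $n\to\infty$. Letting $N$, then $n$, then $m$ tend to infinity in (\ref{eq:ring}), we get $\P^+_{\beta,\eps}({\cal I})=0$. Therefore
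$$\eps_c(\beta)\geq1-\frac{1-p^*+2\delta}{1-e^{-8\beta}}\geq p^*-(1-p^*)e^{-8\beta}-Ce^{-12\beta},$$
which is the required lower bound. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Aizenman, M., Grimmett, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. {\it J. Stat. Phys.} 63.
\item Beffara, V., Duminil-Copin, H. (2012). The self-dual point of the two-dimensional random-cluster model is critical for $q\geq1$. {\it Probab. Theory Related Fields} 153.
\item van den Berg, J. (2008). Approximate zero-one laws and sharpness of the percolation transition in a class of models including two-dimensional Ising percolation. {\it Ann. Probab.} 36.
\item Burton, R., Keane, M. (1989). Density and uniqueness in percolation. {\it Comm. Math. Phys.} 121.
\item Cassandro, M., Galves, A., L\"ocherbach, E. (2012). Partially observed Markov random fields are variable neighborhood random fields. {\it J. Stat. Phys.} 147. arXiv:1111.1177.
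\item Chayes, L., Schonmann, R. (2000). Mixed percolation as a bridge between site and bond percolation. {\it Ann. Appl. Probab.} 10.
\item Chen, T., et al.\ (2025). Percolation in the two-dimensional Ising model. arXiv:2504.18861.
\item Coniglio, A., Nappi, C., Peruggi, F., Russo, L. (1976). Percolation and phase transitions in the Ising model. {\it Comm. Math. Phys.} 51.
\item Duminil-Copin, H., Hongler, C., Nolin, P. (2011). Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. {\it Comm. Pure Appl. Math.} 64. arXiv:0912.4253.
\item Duminil-Copin, H., Raoufi, A., Tassion, V. (2019). Sharp phase transition for the random-cluster and Potts models via decision trees. {\it Ann. of Math.} 189. arXiv:1705.03104.
\item Edwards, R., Sokal, A. (1988). Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. {\it Phys. Rev. D} 38.
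\item van Enter, A., Le Ny, A., Paccaut, F. (2020). Markov and almost Markov properties in one, two or more directions. arXiv:2011.14664.
\item Fern\'andez, R., Ferrari, P., Garcia, N. (2001). Loss network representation of Peierls contours. {\it Ann. Probab.} 29.
\item Fortunato, S. (2002). Critical droplets and phase transitions in two dimensions. arXiv:cond-mat/0205211.
\item Georgii, H.-O. (1988). {\it Gibbs Measures and Phase Transitions.} de Gruyter.
\item Grimmett, G. (2006). {\it The Random-Cluster Model.} Springer.
\item Grimmett, G., Stacey, A. (1998). Critical probabilities for site and bond percolation models. {\it Ann. Probab.} 26.
\item Higuchi, Y. (1993). A sharp transition for the two-dimensional Ising percolation. {\it Probab. Theory Related Fields} 97.
\item Kuulasmaa, K. (1982). The spatial general epidemic and locally dependent random graphs. {\it J. Appl. Probab.} 19.
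\item Le Ny, A. (2013). Parsimonious description of generalized Gibbs measures: decimation of the 2d-Ising model. arXiv:1303.2380.
\item L\"ocherbach, E., Orlandi, E. (2011). Neighborhood radius estimation for variable-neighborhood random fields. {\it Stochastic Process. Appl.} 121.
\item Martinelli, F., Olivieri, E. (1994). Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case. {\it Comm. Math. Phys.} 161.
\item McDiarmid, C. (1981). General percolation and random graphs. {\it Adv. in Appl. Probab.} 13.
\item Rissanen, J. (1983). A universal data compression system. {\it IEEE Trans. Inform. Theory} 29.
\item Russo, L. (1979). The infinite cluster method in the two-dimensional Ising model. {\it Comm. Math. Phys.} 67.
\end{list}

\end{document}
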